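\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage[round]{natbib}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zt}{\zeta_\tau}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{The Horseshoe Posterior around Nearly Black Vectors:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of \citet{PKV} that, in the sparse normal
means model with known sparsity level, the horseshoe estimator has quadratic
risk of the minimax order and the horseshoe posterior contracts at the minimax
rate. The mean square error and the posterior variance are handled together,
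and neither is computed. The proof uses only that the prior density lies
between $K\tau/(\theta^2+2\tau^2)$ and $K\tau/\theta^2$, where $\tau$ is the
global scale and $K$ is a constant. Its main step is a posterior exponential
moment bound that is uniform in the observation. The resulting risk bound is
nonasymptotic and gives the exact minimax constant when $\tau$ is the
proportion of nonzero means.
\end{abstract}

\section{Introduction}

Let $Y=(Y_1,\ldots,Y_n)$ be an observation from the model
\[
Y\sim\mathcal N(\theta_0,\sigma^2I_n),
\]
where $\sigma^2$ is known and at most $p_n$ coordinates of $\theta_0$ differ
from zero. If $n,p_n\to\infty$ with $p_n=o(n)$, the minimax quadratic risk
over such vectors is $2\sigma^2p_n\log(n/p_n)(1+o(1))$ \citep{DJHS}.
\citet{PKV} proved that the horseshoe prior of \citet{CPS} achieves this rate
for a suitable global scale $\tau$. Their Theorems 3.1 and 3.2 bound the mean
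square error of the posterior mean and the expected total posterior variance,
each by a multiple of
\[
p_n\log\frac1\tau+(n-p_n)\,\tau\sqrt{\log\frac1\tau}
\qquad\text{as }\tau\to0,
\]
and their Theorem 3.3 deduces contraction of the posterior.

The original proof writes the posterior mean and variance through ratios of
degenerate hypergeometric functions. It estimates these by splitting the
defining integrals into several ranges and, for large observations, by an
expansion as in Watson's lemma. \citet{GC} and \citet{PSS} gave proofs for
large classes of normal scale mixtures, and the former obtained the exact
minimax constant for the posterior mean. These proofs also analyze the
posterior shrinkage weight, a ratio of integrals over the local variance, and
they treat the mean and the variance separately. \citet{Song} studied the
constant in the contraction rate for priors with polynomial tails, and
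\citet{Han} derived higher-order expansions of the risk of the posterior mean.

Here we integrate out the local variance at the start and bound a single
quantity, the posterior second moment about the truth. Two-sided bounds on the
prior density give two lower bounds on the marginal density, by Jensen's
inequality. From these we read off a bound on the posterior moment of
$\theta_i^2$, for the zero means, and on an exponential moment of
$(\theta_i-Y_i)^2$, for the others. The second bound holds for all values of
$Y_i$ at once, so that small and large signals need not be distinguished.

Several ingredients have precedents. The density bounds are a weak form of
Theorem 1 of \citet{CPS}. The comparison of $\theta_i$ with $Y_i$ for nonzero
means, and the cut at $\sqrt{2\log(1/\tau)}$ for zero means, are taken from
\citet{PKV}. The use of Jensen's inequality to bound the posterior moment of
$(\theta_i-Y_i)^2$ by the logarithm of the marginal density is due to
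\citet[Lemma A.1]{JZ}. \citet[Lemma 1]{ACE} bound posterior exponential
moments for heavy-tailed priors, including the horseshoe, directly from the
prior density. The last two bounds deteriorate as the observation or the
signal grows, whereas nearly black vectors can be arbitrarily large. The step
added here is Lemma \ref{lem:exp}, which removes this dependence.

Section \ref{sec:prior} derives the density bounds. Section \ref{sec:results}
states the results, which contain Theorems 3.1--3.3 of \citet{PKV}, and
Section \ref{sec:remarks} comments on their scope. The appendix completes the
proofs, none of which relies on a result from the works above.

\subsection{Notation}

The Euclidean norm is $\|\cdot\|$, and $\ell_0[p_n]$ is the set of vectors in
$\mathbb R^n$ with at most $p_n$ nonzero coordinates, for an integer
$1\le p_n\le n$. For a set of indices $S$ we put $\theta_S=(\theta_i)_{i\in S}$.
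We use $\phi$ for the standard normal density and $\Phi^c$ for its upper tail
probability. Expectation over the data is written $\E_{\theta_0}$, and
posterior expectation is written $\E[\,\cdot\mid Y]$.

\section{The horseshoe prior}\label{sec:prior}

For fixed $\tau>0$, the horseshoe prior takes the coordinates independent, with
\[
\theta_i\mid\lambda_i\sim\mathcal N(0,\sigma^2\tau^2\lambda_i^2),
\qquad \lambda_i\ \text{standard half-Cauchy}.
\]
The posterior $\Pi_\tau(\,\cdot\mid Y)$ is then a product measure whose $i$th
factor depends only on $Y_i$. Its mean $T_\tau(Y)$ is the horseshoe estimator.
Dividing $Y$, $\theta$ and $\theta_0$ by $\sigma$ reduces every statement below
to the case $\sigma=1$, which we assume in this section and in all proofs.

A coordinate is distributed as $\tau\lambda Z$, with $\lambda$ half-Cauchy and
$Z$ an independent standard normal variable. Moving the sign of $Z$ to
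$\lambda$ shows that it is also distributed as a Cauchy variable with random
scale $\tau|Z|$. (A Cauchy mixture for a related prior appears in
\citealp{BDPW}.) Its density at $\theta\ne0$ is therefore
\[
p_\tau(\theta)
=\int_0^\infty\frac{\tau r}{\pi(\theta^2+\tau^2r^2)}\,2\phi(r)\,dr
=K\tau\int_0^\infty\frac{re^{-r^2/2}}{\theta^2+\tau^2r^2}\,dr,
\qquad K=\sqrt{\frac{2}{\pi^3}}.
\]
The function $re^{-r^2/2}$ is a probability density on $(0,\infty)$ with second
moment 2. Jensen's inequality for $x\mapsto1/x$ gives the lower bound in
\begin{equation}\label{eq:density}
\frac{K\tau}{\theta^2+2\tau^2}\le p_\tau(\theta)\le\frac{K\tau}{\theta^2},
\end{equation}
and dropping $\tau^2r^2$ gives the upper bound. No other property of the
density will be used.

\section{Mean square error, posterior variance and contraction}
\label{sec:results}

The quantity that we bound is the expected posterior loss
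\begin{align}
R_\tau(\theta_0)
&:=\E_{\theta_0}\E\bigl[\|\theta-\theta_0\|^2\bigm| Y\bigr]\notag\\
&\phantom{:}=\E_{\theta_0}\|T_\tau(Y)-\theta_0\|^2
+\E_{\theta_0}\sum_{i=1}^n\var(\theta_i\mid Y_i).\label{eq:decomp}
\end{align}
Both terms on the right are nonnegative, so the following theorem contains
Theorems 3.1 and 3.2 of \citet{PKV}.

\begin{thm}\label{thm:risk}
Let $Y\sim\mathcal N(\theta_0,\sigma^2I_n)$. For all $1\le p_n\le n$ and
$0<\tau\le1/e$,
\begin{equation}\label{eq:risk}
\sup_{\theta_0\in\ell_0[p_n]}R_\tau(\theta_0)
\le 25\,\sigma^2p_n\log\frac1\tau
+10\,\sigma^2(n-p_n)\,\tau\sqrt{\log\frac1\tau}.
\end{equation}
As $\tau\to0$, the constant $25$ can be replaced by $2+o(1)$, uniformly in $n$
and $p_n$.
\end{thm}

Suppose that $p_n=o(n)$ and $\tau=(p_n/n)^\alpha$ for a fixed $\alpha\ge1$.
Then $n\tau\le p_n$, so the second term in \eqref{eq:risk} is at most
$10\sigma^2p_n\sqrt{\alpha\log(n/p_n)}$, and
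\begin{equation}\label{eq:constant}
\sup_{\theta_0\in\ell_0[p_n]}R_\tau(\theta_0)
\le(2\alpha+o(1))\,\sigma^2p_n\log\frac n{p_n}.
\end{equation}
\citet{PKV} have $4\alpha$ in place of $2\alpha$, for the mean square error
alone. For $\alpha=1$ and $p_n\to\infty$, the bound \eqref{eq:constant} matches
the minimax risk of \citet{DJHS}, which recovers the exact minimaxity of the
horseshoe estimator shown by \citet{GC}.

The next result is Theorem 3.3 of \citet{PKV}, with their recommended choice of
$\tau$ included as well.

\begin{thm}\label{thm:contraction}
Let $p_n=o(n)$, and let $\tau=(p_n/n)^\alpha$ with $\alpha\ge1$, or
$\tau=(p_n/n)\sqrt{\log(n/p_n)}$. If $M_n\to\infty$, then
\begin{align}
\sup_{\theta_0\in\ell_0[p_n]}\E_{\theta_0}\Pi_\tau\Bigl(
\|\theta-\theta_0\|^2>M_np_n\log\frac n{p_n}\Bigm|Y\Bigr)&\to0,
\label{eq:truth}\\
\sup_{\theta_0\in\ell_0[p_n]}\E_{\theta_0}\Pi_\tau\Bigl(
\|\theta-T_\tau(Y)\|^2>M_np_n\log\frac n{p_n}\Bigm|Y\Bigr)&\to0.
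\label{eq:mean}
\end{align}
\end{thm}

\begin{proof}
For either choice, $\tau\to0$ and the right side of \eqref{eq:risk} is
$O(p_n\log(n/p_n))$. By \eqref{eq:decomp}, the expected posterior means of
$\|\theta-\theta_0\|^2$ and $\|\theta-T_\tau(Y)\|^2$ are both at most
$R_\tau(\theta_0)$. Markov's inequality then bounds both suprema by $O(1/M_n)$.
\end{proof}

Because the argument controls an exponential moment, it also yields contraction
with a fixed constant. This by-product is not needed for the theorems above.

\begin{thm}\label{thm:fixed}
Let $p_n=o(n)$ and $\tau=(p_n/n)^\alpha$ with $\alpha\ge1$. Then
\eqref{eq:truth} holds with $M_n$ replaced by any constant $M>2\alpha\sigma^2$.
\end{thm}

\section{Concluding remarks}\label{sec:remarks}

The proofs apply, with other numerical constants, to any prior density lying
between fixed positive multiples of $\tau/(\theta^2+2\tau^2)$ and
$\tau/\theta^2$. Such a density need not be symmetric or a normal scale
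mixture. The Cauchy density with scale $\tau$ is an example, in agreement with
the finding of \citet{GC} that a pole at zero is unnecessary.

We have not revisited the supplementary results of \citet{PKV}, namely the
lower bound and the example in their Theorems 3.4 and 3.5 and the empirical
Bayes result in their Theorem 4.1. For data-driven choices of $\tau$, see also
\citet{PSV}.

\appendix
\section{Proofs}

Lemma \ref{lem:marginal} bounds the marginal density from below, and Lemma
\ref{lem:exp} gives the exponential moment bound. The proofs of Theorems
\ref{thm:risk} and \ref{thm:fixed} follow. In the two lemmas $\theta$ and $y$
are scalars, and the posterior density is $\phi(y-\theta)p_\tau(\theta)/m(y)$,
where
\[
m(y)=\int\phi(y-\theta)\,p_\tau(\theta)\,d\theta.
\]

\begin{lem}\label{lem:marginal}
For $0<\tau\le1$ and all $y\in\mathbb R$,
\[
m(y)\ge\frac{K\tau}{y^2+3}
\qquad\text{and}\qquad
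m(y)\ge\frac K2\,\phi(y).
\]
\end{lem}

\begin{proof}
By \eqref{eq:density} and Jensen's inequality for the $\mathcal N(y,1)$
distribution,
\[
m(y)\ge K\tau\int\frac{\phi(y-\theta)}{\theta^2+2\tau^2}\,d\theta
\ge\frac{K\tau}{y^2+1+2\tau^2}\ge\frac{K\tau}{y^2+3}.
\]
On $[-\tau,\tau]$, \eqref{eq:density} gives $p_\tau\ge K/(3\tau)$. By Jensen's
inequality for the uniform distribution on this interval,
\[
m(y)\ge\frac{2K}{3}\,\phi(y)\cdot\frac1{2\tau}
\int_{-\tau}^{\tau}e^{y\theta-\theta^2/2}\,d\theta
\ge\frac{2K}3\,\phi(y)\,e^{-\tau^2/6}\ge\frac K2\,\phi(y).\qedhere
\]
\end{proof}

For every prior one has the identity $\E[e^{(\theta-y)^2/2}\mid y]=\phi(0)/m(y)$,
which underlies the lemma of \citet{JZ}. For the horseshoe its right side grows
like $y^2/\tau$. If we lower the exponent slightly, a Gaussian factor remains in
the integral. This factor localizes the prior near $y$, where its mass is small
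enough to cancel the $y^2$.

\begin{lem}\label{lem:exp}
For $0<\tau\le1$, $0<\eps<1$ and all $y\in\mathbb R$,
\[
\E\bigl[e^{(1-\eps)(\theta-y)^2/2}\bigm|y\bigr]\le\frac9{\eps\tau}.
\]
\end{lem}

\begin{proof}
Write $u=\theta-y$. Since $1+x\le e^x$,
\[
y^2+3\le3+2u^2+2\theta^2\le\frac4\eps\,e^{\eps u^2/2}+2\theta^2.
\]
We use the first bound of Lemma \ref{lem:marginal} with $K\sqrt{2\pi}=2/\pi$,
then the preceding display, and then $\int p_\tau=1$ and
$\theta^2p_\tau(\theta)\le K\tau$:
\begin{align*}
\E\bigl[e^{(1-\eps)u^2/2}\bigm|y\bigr]
&=\frac1{\sqrt{2\pi}\,m(y)}\int e^{-\eps u^2/2}\,p_\tau(\theta)\,d\theta\\
&\le\frac\pi{2\tau}\int(y^2+3)\,e^{-\eps u^2/2}\,p_\tau(\theta)\,d\theta\\
&\le\frac\pi{2\tau}\int\Bigl(\frac4\eps+2\theta^2e^{-\eps u^2/2}\Bigr)
p_\tau(\theta)\,d\theta\\
&\le\frac\pi{2\tau}\Bigl(\frac4\eps+2K\tau\sqrt{\frac{2\pi}\eps}\,\Bigr)
=\frac{2\pi}{\eps\tau}+\frac2{\sqrt\eps}\le\frac9{\eps\tau}.\qedhere
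\end{align*}
\end{proof}

\textbf{Proof of Theorem \ref{thm:risk}}

\begin{proof}
We have $R_\tau(\theta_0)=\sum_{i=1}^nr(\theta_{0i})$, where
$r(t)=\E_t\E[(\theta-t)^2\mid Y]$ is the expected posterior loss for a single
observation $Y\sim\mathcal N(t,1)$.

\textit{Arbitrary means.}
Let $0<\eps<1$. By Jensen's inequality and Lemma \ref{lem:exp}, for every $y$,
\[
\E[(\theta-y)^2\mid y]\le b^2:=\frac2{1-\eps}\log\frac9{\eps\tau}.
\]
Write $\theta-t=(\theta-Y)+(Y-t)$. The triangle inequality in $L^2$, under the
joint law of $Y$ and a posterior draw $\theta$, gives
\begin{equation}\label{eq:signal}
r(t)\le(b+1)^2\qquad\text{for all }t\in\mathbb R.
\end{equation}

\textit{Zero means.}
Since $\theta^2p_\tau(\theta)\le K\tau$ and $\int\phi(y-\theta)\,d\theta=1$, we
have $\E[\theta^2\mid y]\le K\tau/m(y)$. The two bounds of Lemma
\ref{lem:marginal} now give
\[
\phi(y)\,\E[\theta^2\mid y]\le\min\bigl\{2\tau,\ (y^2+3)\phi(y)\bigr\}.
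\]
Put $\zt=\sqrt{2\log(1/\tau)}$. Integrating the first term of the minimum over
$|y|\le\zt$ and the second over $|y|>\zt$, we find
\[
r(0)\le4\tau\zt+2\int_{\zt}^\infty(y^2+3)\phi(y)\,dy
=4\tau\zt+2\zt\phi(\zt)+8\Phi^c(\zt).
\]
Here $\phi(\zt)=\tau/\sqrt{2\pi}$, and
$\Phi^c(\zt)\le\phi(\zt)/\zt\le\zt\phi(\zt)/2$ because $\zt^2\ge2$. Thus
\begin{equation}\label{eq:zero}
r(0)\le\Bigl(4+\frac6{\sqrt{2\pi}}\Bigr)\tau\zt
\le10\,\tau\sqrt{\log\frac1\tau}.
\end{equation}

\textit{Conclusion.}
Choose a set $S$ of exactly $p_n$ indices that contains the support of
$\theta_0$. Applying \eqref{eq:signal} on $S$ and \eqref{eq:zero} off $S$ yields
\[
R_\tau(\theta_0)\le p_n(b+1)^2+10\,(n-p_n)\,\tau\sqrt{\log\frac1\tau}.
\]
For $\eps=1/2$ we have $b^2=4\log(18/\tau)\le16\log(1/\tau)$, as
$\log18<3$ and $\log(1/\tau)\ge1$. Hence $(b+1)^2\le25\log(1/\tau)$, which
proves \eqref{eq:risk}. For $\eps=1/\log(1/\tau)$ and $\tau\to0$ we have
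$(b+1)^2=(2+o(1))\log(1/\tau)$, which proves the last assertion.
\end{proof}

\textbf{Proof of Theorem \ref{thm:fixed}}

\begin{proof}
Let $L_n=\log(n/p_n)$, so that $L_n\to\infty$. Fix $M'\in(2\alpha,M)$ and
$\eps\in(0,1)$ with $(1-\eps)M'>2\alpha$. With $S$ as above,
\[
\|\theta-\theta_0\|\le\|\theta_S-Y_S\|+\|Y_S-\theta_{0,S}\|+\|\theta_{S^c}\|.
\]
By Markov's inequality, posterior independence and Lemma \ref{lem:exp}, for
every $Y$,
\[
\Pi_\tau\bigl(\|\theta_S-Y_S\|^2>M'p_nL_n\bigm|Y\bigr)
\le\Bigl(\frac9\eps\,e^{\alpha L_n-(1-\eps)M'L_n/2}\Bigr)^{p_n}\to0.
\]
Under the joint law of $Y$ and a posterior draw, the second moments of the other
two terms are $p_n$ and, by \eqref{eq:zero}, at most $10p_n\sqrt{\alpha L_n}$.
Both are $o(p_nL_n)$. By Markov's inequality, the probability that either term
exceeds $\frac12(\sqrt M-\sqrt{M'})\sqrt{p_nL_n}$ therefore tends to zero. Outside
these three events, $\|\theta-\theta_0\|^2\le Mp_nL_n$. All the bounds are
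uniform in $\theta_0\in\ell_0[p_n]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Agapiou et~al.(2025)]{ACE}
Agapiou, S., Castillo, I. and Egels, P. (2025).
Heavy-tailed and horseshoe priors for regression and sparse Besov rates.
arXiv:2505.15543.

\bibitem[Bhadra et~al.(2017)]{BDPW}
Bhadra, A., Datta, J., Polson, N.~G. and Willard, B. (2017).
Horseshoe regularization for feature subset selection. arXiv:1702.07400.

\bibitem[Carvalho et~al.(2010)]{CPS}
Carvalho, C.~M., Polson, N.~G. and Scott, J.~G. (2010).
The horseshoe estimator for sparse signals.
\textit{Biometrika} \textbf{97}, 465--480.

\bibitem[Donoho et~al.(1992)]{DJHS}
Donoho, D.~L., Johnstone, I.~M., Hoch, J.~C. and Stern, A.~S. (1992).
Maximum entropy and the nearly black object.
\textit{J. R. Stat. Soc. Ser. B} \textbf{54}, 41--81.

\bibitem[Ghosh and Chakrabarti(2017)]{GC}
Ghosh, P. and Chakrabarti, A. (2017).
Asymptotic optimality of one-group shrinkage priors in sparse high-dimensional
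problems. \textit{Bayesian Anal.} \textbf{12}, 1133--1161.
See also arXiv:1412.8161 and arXiv:1510.01307.

\bibitem[Han(2026)]{Han}
Han, D. (2026).
Higher-order risk comparisons of oracle-calibrated global--local priors.
arXiv:2610.24352.

\bibitem[Jiang and Zhang(2009)]{JZ}
Jiang, W. and Zhang, C.-H. (2009).
General maximum likelihood empirical Bayes estimation of normal means.
\textit{Ann. Statist.} \textbf{37}, 1647--1684.

\bibitem[Song(2020)]{Song}
Song, Q. (2020).
Bayesian shrinkage towards sharp minimaxity. arXiv:2004.05307.

\bibitem[van der Pas et~al.(2014)]{PKV}
van der Pas, S.~L., Kleijn, B.~J.~K. and van der Vaart, A.~W. (2014).
The horseshoe estimator: posterior concentration around nearly black vectors.
\textit{Electron. J. Stat.} \textbf{8}, 2585--2618.

\bibitem[van der Pas et~al.(2016)]{PSS}
van der Pas, S.~L., Salomond, J.-B. and Schmidt-Hieber, J. (2016).
Conditions for posterior contraction in the sparse normal means problem.
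\textit{Electron. J. Stat.} \textbf{10}, 976--1000.

\bibitem[van der Pas et~al.(2017)]{PSV}
van der Pas, S., Szab\'o, B. and van der Vaart, A. (2017).
Adaptive posterior contraction rates for the horseshoe.
\textit{Electron. J. Stat.} \textbf{11}, 3196--3225.

\end{thebibliography}

\end{document}
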